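\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{teo}{Theorem}[section]
\newtheorem{cor}[teo]{Corollary}
\newtheorem{prop}[teo]{Proposition}
\newtheorem{lem}[teo]{Lemma}
\newtheorem{fact}[teo]{Fact}
\newtheorem*{claim}{Claim}
\theoremstyle{definition}
\newtheorem{defin}[teo]{Definition}

\newcommand{\ZF}{\mathsf{ZF}}
\newcommand{\ZFC}{\mathsf{ZFC}}
\newcommand{\DC}{\mathsf{DC}}
\newcommand{\AD}{\mathsf{AD}}
\newcommand{\GCH}{\mathsf{GCH}}
\newcommand{\HPC}{\mathsf{HPC}}
\newcommand{\HOD}{\mathrm{HOD}}
\newcommand{\OD}{\mathrm{OD}}
\newcommand{\pre}[2]{{}^{#1}#2}
\newcommand{\rest}{\mathord{\upharpoonright}}
\newcommand{\pw}{\mathcal{P}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bV}{\mathbb{V}}
\newcommand{\bW}{\mathbb{W}}
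\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\crit}{crit}
\DeclareMathOperator{\Col}{Col}

\title{A Solovay-like model at every singular cardinal\\ of countable cofinality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The known models in which, for a singular $\lambda$ of countable cofinality, all the subsets of $\pre{\omega}{\lambda}$ in $L(\pw(\lambda))$ have the $\lambda$-Perfect Set Property come from I0 or from supercompactness, and each of them treats one cardinal. We prove that in the $\ZFC$ extension of a minimal Nairian model this holds at all singular cardinals of countable cofinality at once, $\aleph_\omega$ included. By Sargsyan's bound on the strength of Nairian models, this global statement is weaker than a Woodin limit of Woodin cardinals. The main tool is that the successor of such a $\lambda$ is supercompact in the Nairian model.
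\end{abstract}

How much does it cost to make a singular cardinal behave like $\omega$? For the reals, the price of the Perfect Set Property is an inaccessible cardinal \cite{Solovay1970}. For a singular strong limit $\lambda$ of countable cofinality, the first model of the corresponding property, the $\lambda$-PSP, came from the top of the large cardinal hierarchy: Cramer \cite{Cramer} proved that under I0$(\lambda)$ it holds for all the subsets of $V_{\lambda+1}$ in $L(V_{\lambda+1})$.

Dimonte \cite{Dimonte}, using a construction of Kafkoulis, showed that far less is needed. If $\lambda$ is $\theta$-supercompact for an inaccessible $\theta>\lambda$, then a supercompact Prikry extension has an inner model of $\ZF+\DC_\lambda$ in which every subset of $\pre{\omega}{\lambda}$ has the $\lambda$-PSP. Dimonte, Poveda and Thei \cite{DPT} weakened the hypothesis to ${<}\theta$-supercompactness, and obtained the conclusion for the full $L(V_{\lambda+1})$ of a model of $\ZFC$. Their model is studied further in \cite{ST} and \cite{PT}.\footnote{An early version of \cite{PT} announced a model for $\lambda=\aleph_\omega$, from large cardinals of the same kind. The current version deals with a large $\lambda$.} As far as we know, theirs is the best upper bound to date. In these constructions a Prikry-type forcing collapses successors of $\lambda$, and supercompactness is what makes the collapse possible. Is supercompactness really needed? And can the property hold at many cardinals together?

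This paper shows that supercompactness is not needed, and that the property can hold everywhere. Blue, Larson and Sargsyan \cite{BLS1,BLS2} isolated the minimal Nairian models, which are Chang-type models of determinacy, and showed how to force $\ZFC$ over them. We prove (Theorem \ref{thm:main}) that in this extension $\GCH$ holds and
\begin{center}
 \emph{for every singular $\lambda$ of countable cofinality,\\ every subset of $\pre{\omega}{\lambda}$ in $L(\pw(\lambda))$ has the $\lambda$-PSP.}
\end{center}
When $|V_\lambda|=\lambda$, the model $L(\pw(\lambda))$ is $L(V_{\lambda+1})$. No other singular cardinal can be added to the range, since Shelah \cite{Shelah} proved that $L(\pw(\lambda))$ satisfies the Axiom of Choice when $\lambda$ is a singular strong limit of uncountable cofinality. Sargsyan has shown that the hypothesis under which we work is weaker than a Woodin limit of Woodin cardinals,\footnote{The proof of this bound is not yet published. The consistency statements of \cite{BLS2,GS,MS} rest on it too. We use it only in the second half of Corollary \ref{cor:con}.} so the upper bound drops far below one supercompact cardinal, and below one superstrong cardinal.

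The closest result on Nairian models is due to Goldberg and Sargsyan \cite{GS}, who showed that in them $\lambda^+$ is measurable and does not inject into $\pw(\lambda)$. We need normal fine measures on sets of size $\lambda$, which we obtain in Theorem \ref{thm:measure}, and we need to follow them through a forcing that is not small with respect to $\lambda^+$. Several ideas are borrowed. The analysis of measures through ranges of direct limit maps goes back to Woodin (see \cite{Neeman}). Computing a Chang-type model inside a hod mouse is the basic method of \cite{BLS1,GMS}. The combination of Vop\v{e}nka forcing, $\infty$-Borel codes and a fine measure comes from Woodin's proof of his perfect set dichotomy (see \cite{CK}, and \cite{IT} for the Chang model).

We do not determine the exact consistency strength, either for one cardinal or for all of them. That problem, raised in \cite{Dimonte}, remains open.

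\section{Preliminaries and notation}

\textbf{Perfect sets.} In this subsection we assume $\ZFC$, and $\lambda$ is a strong limit cardinal with an increasing cofinal sequence $\langle\lambda_n:n<\omega\rangle$ of infinite cardinals. A set $A\subseteq\pre{\omega}{\lambda}$ has the $\lambda$-PSP if $|A|\leq\lambda$ or $\prod_n\lambda_n$ embeds into $A$ with closed range. For equivalent definitions see \cite{Dimonte,DMR}.

The tree of $A$ is $\{x\rest n:x\in A,\ n<\omega\}$. A tree $T\subseteq\pre{<\omega}{\lambda}$ is \emph{thin} if $|T|<\lambda$. A thin tree has fewer than $\lambda$ branches, and every set of size at most $\lambda$ is covered by the branches of countably many thin trees. The next lemma is a case of the $\lambda$-PSP for $\lambda$-analytic sets \cite{DMR}.

\begin{lem}\label{lem:analytic}
 Let $\mathcal Q$ be a family of at most $\lambda$ nonempty sets, closed under nonempty finite intersections. Let $D_i\subseteq\mathcal Q$ for $i<\lambda$, and let $\mathcal G$ be the set of filters on $(\mathcal Q,\subseteq)$ that meet every $D_i$. Suppose that $x:\mathcal G\to\pre{\omega}{\lambda}$, and that for each $n<\omega$ there is an $f_n:D_n\to\lambda$ with $x(g)(n)=f_n(q)$ whenever $g\in\mathcal G$ and $q\in g\cap D_n$. Then $\ran x$ has the $\lambda$-PSP.
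\end{lem}
\begin{proof}
 Write $\mathcal Q$ as an increasing union of sets $\mathcal Q_n$ of size less than $\lambda$. For $g\in\mathcal G$, let $c_g(i)$ be the least $m$ such that $g\cap D_i\cap\mathcal Q_m\neq\emptyset$, and let $u_n(g)=(n,g\cap\mathcal Q_n,c_g\rest\lambda_n)$. These triples form a tree with at most $\lambda$ nodes. Every branch comes from a member of $\mathcal G$, namely the union of its second components. Indeed, each condition for being a filter mentions at most three elements, and the third components fix a level at which each $D_i$ is met. Moreover, $x(g)\rest k$ is determined by $u_n(g)$ for all large $n$.

 Let $A_u$ be the set of the $x(g)$ such that $u$ is a node of $g$, and call $u$ large if $|A_u|>\lambda$. Let $u$ be large and $\kappa<\lambda$. If we remove from $A_u$ all the $A_v$ with $v$ not large, more than $\lambda$ points remain. So the tree of the remainder is not thin, and all its sufficiently high levels $k$ have size at least $\kappa$. Hence $u$ has $\kappa$ large extensions that determine pairwise distinct values of $x\rest k$. If $|\ran x|>\lambda$, then some node is large. Splitting repeatedly below it, with $\kappa=\lambda_n$ at step $n$ and with $k$ increasing, gives an embedding of $\prod_n\lambda_n$ with closed range.
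\end{proof}

\textbf{Nairian models.} From now on $V$ satisfies
\begin{equation}\label{eq:hyp}
 \ZF+\AD_\bR+\text{``$\Theta$ is regular''}+V=L(\pw(\bR))+\HPC,
\end{equation}
where $\HPC$ is Steel's Hod Pair Capturing. This implies $\DC$. Let $\cH$ be the hod premouse whose universe is $\HOD\cap V_\Theta$. We fix a \emph{minimal Nairian model} \cite[Definition 1.1]{BLS2}
\[
 N=L_\xi(\cH,I),\qquad I=\textstyle\bigcup_{\beta<\xi}\pre{\omega}{\beta}.
\]
Thus $N\vDash\ZF$ and $\Theta^N<\Theta$ is a member of the Solovay sequence. Let $\delta$ be the next member, and say \emph{strong} for ${<}\delta$-strong. Then $\xi$ is the least inaccessible limit of strong cardinals of $\cH$. Let $\langle\kappa_\alpha:\alpha<\xi\rangle$ enumerate the strong cardinals of $\cH$ below $\xi$ and their limits. Let $N^+$ be the class of sets that in $V$ are hereditarily ordinal definable from an element of $I$.

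Unless we write $\OD^V$, definability and $\OD$ refer to the structure $(N,\in,\cH)$. Every set in $N$ is definable from an element of $I$. So it is, in $N$, a surjective image of some $\pre{\omega}{\beta}$, and its countable subsets are in $N$.

\begin{fact}[Blue, Larson, Sargsyan]\label{fact:N}\leavevmode
 \begin{enumerate}
  \item $\xi$ is strongly inaccessible in $N^+$, and $N=N^+\cap V_\xi$.
  \item Let $\epsilon$ be a limit ordinal, $\beta<\kappa_\epsilon$, and $A\subseteq\pre{\omega}{\beta}\times X$ with $A,X\in N$ and $X\neq\emptyset$. Then there are $\gamma<\kappa_\epsilon$ and $h:\pre{\omega}{\gamma}\to X$ in $N$ such that for each $b\in\dom A$ there is a $c$ with $(b,h(c))\in A$.
 \end{enumerate}
\end{fact}

For (1) see \cite[Section 10]{BLS1} and the introduction of \cite{GS}. Item (2) is a weak form of the reflection theorem \cite[Theorem 1.3(10)]{BLS2}. That theorem gives an elementary embedding into a high level of $N$ which fixes $\pre{\omega}{\beta}$ pointwise, has $A$ in its range, and whose domain is a surjective image of some $\pre{\omega}{\gamma}$ with $\gamma<\kappa_\epsilon$.

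Fix $\chi>\Theta$ such that $V_\chi$ is sufficiently elementary in $V$. Under $\AD_\bR$ the club filter on $\pw_{\omega_1}(\bR)$ is a normal fine measure \cite{Solovay1978}. For $X\in N$ it projects to a normal fine measure $\mu_X$ on $\pw_{\omega_1}(X)$, which is $\OD^V$ from $X$ and satisfies
\begin{equation}\label{eq:mu}
 C\in\mu_X\iff\sigma\cap X\in C\qquad\text{for all countable $\sigma\prec V_\chi$ with $X,C\in\sigma$.}
\end{equation}
By Fact \ref{fact:N}(1), $\mu_X\cap N\in N$. Goldberg and Sargsyan \cite{GS} proved that in $N$ there is only one normal fine measure on $\pw_{\omega_1}(X)$. Therefore $\mu_X\cap N$ is uniformly definable from $X$ in $N$.

\medskip
\textbf{Forcing choice.} Let $\bP^*$ be $\Col(\omega_1,\bR)$ followed by the full support class iteration of collapses of \cite[Theorem 8.7]{BLS2}, and let $\bP_\alpha$ be its initial segment of length $\alpha$. The following comes from that theorem and its proof; see also the account in \cite[Section 2.4]{MS}.

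\begin{fact}[Blue, Larson, Sargsyan]\label{fact:forcing}
 Let $G^*$ be $\bP^*$-generic over $N$ and let $\epsilon$ be a limit ordinal.
 \begin{enumerate}
  \item $N[G^*]\vDash\ZFC+\GCH$, and its singular cardinals are the $\kappa_\alpha$ with $\alpha$ limit.
  \item Each $\bP_\alpha$ is countably closed. If $\alpha<\epsilon$, then in $N$ it is a surjective image of $\pre{\omega}{\beta}$ for some $\beta<\kappa_\epsilon$.
  \item If $\kappa<\kappa_\epsilon$, then each $\kappa$-sequence of elements of $N$ in $N[G^*]$ belongs to $N[G^*\rest\alpha]$ for some $\alpha<\epsilon$.
 \end{enumerate}
\end{fact}

In particular no $\omega$-sequence of ordinals is added. \emph{For the rest of the paper we fix $\lambda=\kappa_\epsilon$, where $\epsilon$ is a limit ordinal of countable cofinality}, and an increasing cofinal sequence $\langle\lambda_n:n<\omega\rangle$ from among the $\kappa_\alpha$. We let
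\[
 \cB=\textstyle\bigcup_{\beta<\lambda}\pre{\omega}{\beta}.
\]
Finite tuples from $\cB$ are coded by single elements, and likewise for $I$. Note that $|\cB|=\lambda$ in $N[G^*]$. Note also that in $\cH$ the cardinal $\lambda$ is a limit of strong cardinals, and is singular by the minimality of $\xi$.

\medskip
\textbf{Hod pairs.} Hod pairs are the least branch hod pairs of \cite{Steel}. Ours are countable and satisfy $\ZFC$, and \emph{iterate} means countable non-dropping iterate. A map $k:(R,\Lambda)\to(S,\Omega)$ is elementary if it is elementary on the premice and $\Lambda$ is the $k$-pullback of $\Omega$. We use the following results of \cite{Steel} and \cite{SS}; see also \cite[Section 8]{BLS1} and \cite[Section 2.1]{GMS}.

\begin{fact}[Steel; Siskind and Steel]\label{fact:hod}
 Let $(P,\Sigma)$ be a hod pair.
 \begin{enumerate}
  \item Every iterate $Q$ of $P$ is given by a normal tree. The tail strategy $\Sigma_Q$ and the iteration map $\pi_{P,Q}$ depend only on $Q$, and $\pi_{P,Q}$ is an elementary map of pairs. The coiteration of two iterates by least extender disagreement ends with a common iterate. The iterates form a countably directed system, with limit $M_\infty(P,\Sigma)$ and maps $\pi_{Q,\infty}$.
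  \item (Comparison and Dodd--Jensen.) Elementary pullbacks of hod pairs are hod pairs. If there are elementary maps $(P,\Sigma)\to(R,\Lambda)\to(Q,\Sigma_Q)$, with $Q$ an iterate of $P$, then $(R,\Lambda)$ and $(P,\Sigma)$ have a common iterate, and so the same direct limit. If $k:R\to R'$ is an elementary map between two such pairs, then $\pi_{R,\infty}(\alpha)\leq\pi_{R',\infty}(k(\alpha))$ for all ordinals $\alpha\in R$.
  \item (The analysis of $\HOD$.) Each successor member $\theta$ of the Solovay sequence is a cutpoint Woodin cardinal of $\cH$, and $\cH|\theta$ is the direct limit of a hod pair. If $(R,\Lambda)$ is such a pair and $\pi_{R,\infty}(\bar\delta)=\delta$, then $\pi_{R,\infty}\rest(R|\bar\delta)$ is the direct limit map of $(R|\bar\delta,\Lambda_{R|\bar\delta})$.
  \item (Generic interpretability, \cite[Theorem 11.1.1]{Steel}.) If $w$ is Woodin in $P$ and $\eta<w$, there is a term $\dot\Sigma\in P$ with the following property. For each iteration map $i:P\to Q$, in each $\Col(\omega,{<}i(w))$-generic extension of $Q$ the term $i(\dot\Sigma)$ is interpreted as the restriction of $\Sigma_{Q|i(\eta)}$ to the countable trees of that extension.
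 \end{enumerate}
\end{fact}

For an extender $E$, let $\ell(E)$ be the image of $\crit E$ under its ultrapower map. If $E$ is used on a branch of a normal tree, its generators are below $\ell(E)$, and the later maps along the branch fix all the ordinals below $\ell(E)$.

\section{Hod pairs, hulls of the direct limit}

Let $\bW\in\HOD$ be a copy of the Vop\v{e}nka forcing whose conditions are the nonempty $\OD^V$ subsets of $I^n$, for $n<\omega$. By $\AD_\bR$ its size is less than $\Theta$. If $h$ is $\Col(\omega,I)$-generic over $N^+$, then the conditions that contain an initial segment of $h$ form a filter $\Gamma_h$ that is $\bW$-generic over $\HOD$, and $N^+[h]=\HOD[\Gamma_h]$ (see \cite{Grigorieff}).

Choose successor members $w_0<w_1<\dots<w^*<\theta$ of the Solovay sequence, with the $w_n$ consecutive, $\delta<w_0$ and $\bW\in V_{w_0}$. Let
\[
 H=\cH|\theta,\qquad K=(N^+\cap V_\theta,\in,H).
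\]
Then $\theta$ is strongly inaccessible in $N^+$, so $K\vDash\ZF$. Fix a hod pair $(P,\Sigma)$ with direct limit $H$, such that $\lambda$, $\xi$, $\delta$, $\langle w_n:n<\omega\rangle$, $w^*$ and $\bW$ are in the range of $\pi_{P,\infty}$. We write $\lambda^Q,\xi^Q,\dots$ for their versions in a model $Q$.

\begin{defin}
 A \emph{hull} is a countable $\tau\prec H$ that includes $\ran\pi_{P,\infty}$. Let $k_\tau:R_\tau\to H$ be the inverse of its collapse. Let $\Lambda_\tau$ be the pullback of $\Sigma_S$ under $\pi_{S,\infty}^{-1}\circ k_\tau$, for any iterate $S$ of $P$ with $\tau\subseteq\ran\pi_{S,\infty}$. By Fact \ref{fact:hod}, $(R_\tau,\Lambda_\tau)$ is a hod pair with direct limit $H$. We call $\pi_\tau:R_\tau\to H$ its direct limit map.
\end{defin}

In general $\pi_\tau\neq k_\tau$. The next three results give conditions under which the two maps agree.

\begin{lem}\label{lem:sandwich}
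 Let $\tau$ be a hull, and let $Q$ be an iterate of $P$ with $\ran\pi_{Q,\infty}\subseteq\tau$. Then $\pi_\tau(k_\tau^{-1}(\alpha))=\alpha$ for every ordinal $\alpha\in\ran\pi_{Q,\infty}$. In particular, if $\sigma\prec V_\chi$ is countable and $(P,\Sigma)\in\sigma$, then $\pi_{\sigma\cap H}=k_{\sigma\cap H}$.
\end{lem}
\begin{proof}
 Let $S$ be an iterate of $Q$ with $\tau\subseteq\ran\pi_{S,\infty}$. The natural maps $Q\to R_\tau\to S$ are elementary maps of pairs. Fact \ref{fact:hod}(2), applied to each of them, gives $\alpha\leq\pi_\tau(k_\tau^{-1}(\alpha))\leq\alpha$. For the last sentence, each ordinal of $\sigma\cap H$ is in the range of $\pi_{Q,\infty}$ for some $Q\in\sigma$, and this range is included in $\sigma$.
\end{proof}

The minimality of $\xi$ is used in the following hull property.

\begin{lem}\label{lem:hullproperty}
 Let $Q$ be an iterate of $P$, let $S$ be an iterate of $Q$, and let $\kappa<\lambda^S$ be strong in $S$. Then every subset of $\kappa$ in $S$ has the form $\pi_{Q,S}(f)(a)$, with $f\in Q$ and $a\in[\kappa]^{<\omega}$.
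\end{lem}
\begin{proof}
 Consider the main branch of the normal tree from $Q$ to $S$. Let $E$ be an extender on it with $\mu=\crit E\leq\kappa$, applied to $M$ to produce $M'$. We show that $\ell(E)\leq\kappa$. If not, the branch map from $M'$ to $S$ fixes $\kappa$, so $\kappa$ is strong in $M'$ and $\kappa<\lambda^{M'}$. For each $\zeta<\mu$, the model $M'$ then has a strong cardinal between $\zeta$ and $\ell(E)$, so $M$ has one between $\zeta$ and $\mu$. Thus $\mu$ is an inaccessible limit of strong cardinals of $M$. Also $\mu\leq\lambda^M$, since otherwise $\lambda^{M'}=\lambda^M<\mu\leq\kappa$. So $\mu<\xi^M$, against the minimality of $\xi$.

 Let $M$ be the first model on the branch whose map into $S$ fixes all the ordinals $\leq\kappa$. By what we have shown, every element of $M$ is $\pi_{Q,M}(f)(a)$ for some $f\in Q$ and $a\in[\kappa]^{<\omega}$. The models $M$ and $S$ have the same subsets of $\kappa$, and the branch map fixes them.
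\end{proof}

\begin{prop}\label{prop:generators}
 Let $Q$ be an iterate of $P$ and let $S$ be an iterate of $Q$. Then there is an iterate $S^*$ of $Q$ such that
 \[
  \ran\pi_{S^*,\infty}=\{\pi_{Q,\infty}(f)(a):f\in Q,\ a\in[\lambda\cap\ran\pi_{S,\infty}]^{<\omega}\}.
 \]
\end{prop}
\begin{proof}
 Let $S^*$ be the first model on the main branch from $Q$ to $S$ whose branch map $i:S^*\to S$ fixes all the ordinals $\leq\lambda^{S^*}$. Let $\bar\lambda=\lambda^{S^*}=\lambda^S$. Since $\lambda$ is singular, each earlier extender on the branch has critical point strictly below the current image of $\lambda$. So its generators are below $\bar\lambda$, and
 \[
  S^*=\{\pi_{Q,S^*}(f)(a):f\in Q,\ a\in[\bar\lambda]^{<\omega}\}.
 \]
 It is therefore enough to show that $\pi_{S^*,\infty}$ and $\pi_{S,\infty}$ agree on $\bar\lambda$.

 Coiterate $S^*$ and $S$, obtaining iteration maps $u:S^*\to Z$ and $v:S\to Z$. It suffices to show that both are the identity on $\bar\lambda$. Otherwise, let $\kappa<\bar\lambda$ be the least ordinal moved by one of them. The two models agree below $\bar\lambda$, so all the extenders used have index above $\bar\lambda$. As usual, it follows that no new bounded subset of $\bar\lambda$ is definable over an initial segment of a model of the coiteration. Now $\kappa$ is the critical point of a total extender used in the coiteration, and the restrictions of this extender to cardinals below $\bar\lambda$ are thus in $S$. They witness that $\kappa$ is ${<}\bar\lambda$-strong in $S$. As $\bar\lambda$ is a limit of strong cardinals, $\kappa$ is strong in $S$.

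 Let $A\subseteq\kappa$ be in $S$, or equivalently in $S^*$. By Lemma \ref{lem:hullproperty}, $A=\pi_{Q,S}(f)(a)$ with $a\in[\kappa]^{<\omega}$. Since $i$ fixes $A$ and $a$, also $A=\pi_{Q,S^*}(f)(a)$. Hence
 \[
  u(A)=\pi_{Q,Z}(f)(a)=v(A).
 \]
 So both $u$ and $v$ have critical point $\kappa$, and the first extenders on the two main branches are compatible. This is impossible in a coiteration by least disagreement.
\end{proof}

We now turn to the computation of truth in $N$ by these pairs. The formulas $\Phi$ below may mention the versions of finitely many elements of $\ran\pi_{P,\infty}$, which we suppress.

\begin{prop}\label{prop:capture}
 For every formula $\varphi$ there is a formula $\Phi$ with the following property. Let $\tau$ be a hull, $R=R_\tau$, and let $\Gamma$ be generic over $R$ for a forcing of size less than $w_0^R$. Let $x\in R[\Gamma]$ be an $\omega$-sequence of ordinals bounded in $\xi^R$. Then
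 \[
  N\vDash\varphi(\pi_\tau\circ x)\iff R[\Gamma]\vDash\Phi(x).
 \]
\end{prop}
\begin{proof}
 Let $\Lambda=\Lambda_\tau$. Let $\dot\Sigma\in P$ be given by Fact \ref{fact:hod}(4) for $\delta^P$ and $(w^*)^P$. Its image in $R$ has the same property for $(R,\Lambda)$. Indeed, $(R,\Lambda)$ has some such term, and in a common iterate $Z$ of $R$ and $P$ the images of the two terms are forced to be equal. By Lemma \ref{lem:sandwich}, the map $P\to R\to Z$ is $\pi_{P,Z}$, so this equality pulls back to $R$.

 In an extension of $V$ where $\bR$ is countable, perform Woodin's $\bR$-genericity iteration of $R$ \cite[Section 7]{Outline}, using the Woodin cardinals $w_n^R$ and critical points above $\delta^R$ and above the size of the forcing. This gives a sequence of $\Lambda$-iterates $R_n\in V$, with well-founded limit $R_\omega$. The maps lift to an elementary $R[\Gamma]\to R_\omega[\Gamma]$ that fixes $x$. Moreover, $\bR^V$ is the set of reals of a symmetric collapse $D$ of $R_\omega[\Gamma]$ below the supremum of the images of the $w_n$.

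 The iteration maps fix $R|\delta^R$, so they do not change its strategy. Each real of $V$ is generic over some $R_n[\Gamma]$ for a collapse that the rest of the iteration does not move. So, using the image of $\dot\Sigma$, the model $D$ defines $\Lambda_{R|\delta^R}$ by a fixed formula. As $D\vDash\ZF$ and $D$ has all the reals of $V$, it computes the direct limit of this strategy correctly. By Fact \ref{fact:hod}(3), it computes $\cH|\delta$ and $\pi_\tau\rest(R|\delta^R)$. Each element of $I$ has the form $\pi_{S,\infty}\circ s$, with $S$ a countable iterate of $R|\delta^R$ and $s$ coded by a real. So $D$ also computes $I$, and hence $N$.

 Let $\Phi(x)$ say that the symmetric collapse is forced to satisfy the resulting formula for ``$N\vDash\varphi(\pi_\tau\circ x)$''. The equivalence follows from the homogeneity of the collapse and the elementarity of $R[\Gamma]\to R_\omega[\Gamma]$.
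\end{proof}

A \emph{code} for $B\subseteq\pre{\omega}{\zeta}$, where $\zeta<\xi$, is a set of ordinals $S\in N$ such that $B=\{y\in\pre{\omega}{\zeta}:L_\gamma[S,y]\vDash\psi(S,y)\}$ for some $\gamma<\xi$ and some formula $\psi$. We identify a product of two such spaces with a subspace of a single one.

\begin{cor}\label{cor:codes}
 Let $\zeta<\xi$ and $B\subseteq\pre{\omega}{\zeta}$.
 \begin{enumerate}
  \item If $B$ is $\OD$ from $t\in I$, then $B$ has a code that is $\OD$ from $t$.
  \item If $B$ is $\OD$ from a set of ordinals $u\in N$, then $B$ is the projection of a set $B^+\subseteq\pre{\omega}{\zeta}\times\pre{\omega}{\zeta'}$ that has a code $\OD$ from $u$.
 \end{enumerate}
\end{cor}
\begin{proof}
 (1) Absorbing the parameters into the variable, it is enough to find an $\OD$ code for $\{y\in\pre{\omega}{\zeta}:N\vDash\varphi(y)\}$. By Vop\v{e}nka's theorem and Fact \ref{fact:N}(1), there is a complete Boolean algebra $\mathbb D\in\cH|\xi$ such that $H[y]$ is a $\mathbb D$-generic extension of $H$ for each $y\in\pre{\omega}{\zeta}$. Given $y$, take a countable $\sigma\prec V_\chi$ that contains everything relevant, and let $\tau=\sigma\cap H$. Then $\sigma\cap H[y]$ collapses to $R_\tau[\bar y]$, where $\pi_\tau\circ\bar y=y$ by Lemma \ref{lem:sandwich}. By Proposition \ref{prop:capture} and elementarity, $N\vDash\varphi(y)$ iff $H[y]\vDash\Phi(y)$.

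 In $\HOD$, take an elementary substructure of $H$ of size less than $\xi$ that contains the parameters of $\Phi$ and includes a level of $H$ to which $\mathbb D$ and its power set belong. Let $M\in\cH|\xi$ be its collapse. Then $H[y]\vDash\Phi(y)$ iff $M[y]\vDash\Phi(y)$. So a set of ordinals in $\cH|\xi$ coding $M$ is as required.

 (2) Let $B=\{y:N\vDash\varphi(y,u)\}$, where $\varphi$ may have ordinal parameters. Choose $\zeta'$ and $\psi$ such that, writing $u_s=\{\alpha<\zeta':N\vDash\psi(\alpha,s)\}$, we have $u=u_s$ for some $s\in\pre{\omega}{\zeta'}$. Let $B^+=\{(y,s):u_s=u\text{ and }N\vDash\varphi(y,u_s)\}$. By (1), the relations ``$\alpha\in u_s$'' and ``$N\vDash\varphi(y,u_s)$'' have $\OD$ codes. Together with $u$, they give a code for $B^+$.
\end{proof}

Let $\tau\prec K$ be countable, with $\ran\pi_{P,\infty}\subseteq\tau$, and suppose that $\tau$ contains $I$ and the isomorphism between $\bW$ and the Vop\v{e}nka forcing. Then $\tau\cap H$ is a hull. For $s\in\tau\cap I$ let
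\[
 s^\tau=\pi_{\tau\cap H}\circ k_{\tau\cap H}^{-1}\circ s.
\]

\begin{cor}\label{cor:transfer}
 Let $\tau\subseteq\tau'$ be two such substructures of $K$, let $x\in\tau\cap I$ and let $\beta\in\tau\cap\xi$. Then for every formula $\varphi$,
 \[
  N\vDash\varphi\bigl(x^\tau,\{s^\tau:s\in\tau\cap\pre{\omega}{\beta}\}\bigr)\iff N\vDash\varphi\bigl(x^{\tau'},\{s^{\tau'}:s\in\tau'\cap\pre{\omega}{\beta}\}\bigr).
 \]
\end{cor}
\begin{proof}
 Let $\bar K$ be the collapse of $\tau$, and use bars for the images under the collapse. Let $R=R_{\tau\cap H}$. If $h$ is $\Col(\omega,\bar I)$-generic over $\bar K$, then $\Gamma_h$ is $\bar\bW$-generic over $R$ and $h\in R[\Gamma_h]$. From $\bar x$, $\bar\beta$ and $h$ we can define a single sequence $x_h\in R[\Gamma_h]$ that codes $\bar x$ and an enumeration of $\bar K\cap\pre{\omega}{\bar\beta}$. By Proposition \ref{prop:capture} there is a $\Phi$, depending only on $\varphi$, such that the left-hand side holds iff $R[\Gamma_h]\vDash\Phi(x_h)$.

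 The left-hand side does not depend on $h$. So it holds iff $\bar K$ satisfies that $\Col(\omega,\bar I)$ forces ``$R[\Gamma_{\dot h}]\vDash\Phi(x_{\dot h})$''. This is a first-order statement about $\bar x$ and $\bar\beta$ in $\bar K$, and is equivalent to the corresponding statement about $x$ and $\beta$ in $K$. The same computation applies to $\tau'$.
\end{proof}

\section{Hulls of size $\lambda$, generic points}

We call $\sigma$ \emph{suitable} if it is a countable elementary substructure of $V_\chi$ that contains all the objects fixed so far. For $a\subseteq\cB$ let
\[
 \sigma[a]=\{f(b):f\in\sigma\cap K\text{ is a function with domain }\cB,\ b\in a\}.
\]

\begin{lem}\label{lem:elementary}
 Let $\sigma\subseteq\sigma'$ be suitable. Then $\sigma[\sigma'\cap\cB]\prec K$ and $\sigma[\cB]\prec K$.
\end{lem}
\begin{proof}
 We use the Tarski--Vaught test. Finite tuples can be coded, so let $K\vDash\exists x\,\psi(x,f(b))$, with $f\in\sigma\cap K$ and $b\in\sigma'\cap\cB$. Let $A$ be the set of the $(b',s)\in\cB\times I$ such that some $x\in K$ that is $\OD^V$ from $s$ satisfies $\psi(x,f(b'))$ in $K$. Then $A\in N^+$. By Fact \ref{fact:N}(1), there is a $\zeta<\xi$ such that $A\cap(\cB\times\pre{\omega}{\zeta})$ has the same domain as $A$, and this relation is in $N$.

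 Apply Fact \ref{fact:N}(2) to each $\pre{\omega}{\lambda_n}$. By countable choice we get an $h:\cB\to\pre{\omega}{\zeta}$ in $N$ whose range contains a witness for each $b'\in\dom A$. To $(b',c)$ assign the least $x$ as above that is $\OD^V$ from $h(c)$, if there is one. This gives a function $f'\in K$ with domain $\cB$ such that
 \[
  K\vDash\forall b'\in\cB\,\bigl(\exists x\,\psi(x,f(b'))\to\exists c\in\cB\,\psi(f'(c),f(b'))\bigr).
 \]
 By elementarity we can take $f'\in\sigma$, and for $b'=b$ we can take $c\in\sigma'$. The proof for $\sigma[\cB]$ is the same.
\end{proof}

For a nonempty $X\in N$, let $F_X$ be the set of the functions from $\cB$ to $X$ in $N$. If $X\in\sigma$, then
\[
 \sigma[\cB]\cap X=\textstyle\bigcup\{\ran f:f\in\sigma\cap F_X\}.
\]
This set is in $N$, and it has size at most $\lambda$ in $N[G^*]$. Let $\nu_X\in N$ be the image of $\mu_{F_X}\cap N$ under the map $a\mapsto\bigcup_{f\in a}\ran f$. It is definable in $N$ from $X$ and $\lambda$.

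\begin{teo}\label{thm:measure}
 Let $\sigma$ be suitable, $X\in\sigma\cap N$ nonempty and $Y=\sigma[\cB]$. Then for each $C\in Y\cap N$ with $C\subseteq\pw(X)$,
 \[
  C\in\nu_X\iff Y\cap X\in C.
 \]
 Consequently, in $N$, $\nu_X$ is a normal fine ultrafilter closed under intersections indexed by $\cB$.
\end{teo}
\begin{proof}
 For $C\in\sigma$ this is \eqref{eq:mu}. In general $C=f(b)$, with $f\in\sigma\cap N$ and $b\in\cB$. Let $\sigma'\supseteq\sigma\cup\{b\}$ be suitable, and let
 \[
  \tau=\sigma[\sigma'\cap\cB],\qquad\tau'=\sigma'\cap K.
 \]
 Then $\sigma\cap K\subseteq\tau\subseteq\tau'$, and $\tau\prec K$ by Lemma \ref{lem:elementary}. The sets $\tau$ and $\tau'$ have the same elements of $\cB$, and the same elements of $\lambda$. By Lemma \ref{lem:sandwich}, $s^{\tau'}=s$ for all $s\in\tau'\cap I$.

 \begin{claim}
  $s^\tau=s$ for all $s\in\tau\cap I$.
 \end{claim}

 Call $\alpha\in\tau\cap\xi$ correct if $\pi_{\tau\cap H}(k_{\tau\cap H}^{-1}(\alpha))=\alpha$. We have to show that every such $\alpha$ is correct. If $\alpha\in\sigma$, this follows from Lemma \ref{lem:sandwich}. If $\alpha<\lambda$, let $S\in\sigma'$ be an iterate of $P$ with $\alpha\in\ran\pi_{S,\infty}$, and let $S^*$ be given by Proposition \ref{prop:generators} with $Q=P$. Since $\lambda\cap\ran\pi_{S,\infty}\subseteq\sigma'\cap\lambda\subseteq\tau$, we have $\alpha\in\ran\pi_{S^*,\infty}\subseteq\tau$. So $\alpha$ is correct, again by Lemma \ref{lem:sandwich}.

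 An arbitrary $\alpha\in\tau\cap\xi$ has the form $f'(c)$, with $f'\in\sigma\cap N$ and $c\in\sigma'\cap\cB$. The function $f'$ is definable in $N$ from some $t\in\sigma\cap I$. By the two cases above, $t^\tau=t$ and $c^\tau=c$. Apply Corollary \ref{cor:transfer} to a sequence coding $(t,c,\alpha)$ and to the formula ``the function defined from $t$ maps $c$ to $\alpha$''. It is true on the side of $\tau'$. So on the side of $\tau$ we get $f'(c)=\pi_{\tau\cap H}(k_{\tau\cap H}^{-1}(\alpha))$, which proves the claim.

 Now let $e:\pre{\omega}{\beta}\to F_X$ be a surjection in $\sigma\cap N$. The statement
 \[
  \textstyle\bigcup_{s\in a}\ran e(s)\in f(b)
 \]
 is a statement in $N$ about $a$, $b$ and a parameter in $\sigma\cap I$. By Corollary \ref{cor:transfer} and the claim, it has the same truth value for $a=\tau\cap\pre{\omega}{\beta}$ and for $a=\tau'\cap\pre{\omega}{\beta}$.

 In the second case the union is $\sigma'[\cB]\cap X$. As $C\in\sigma'$, the statement is equivalent to $C\in\nu_X$. In the first case the union is $\bigcup\{\ran h:h\in\tau\cap F_X\}$. This includes $Y\cap X$, because $\sigma\cap F_X\subseteq\tau$. It is included in $Y\cap X$, because each $h\in\tau\cap F_X$ is $f'(c)$ with $f'\in\sigma$, and so $h(d)=f'(c)(d)\in Y$ for all $d\in\cB$. The equivalence follows.

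 Fineness is clear. Given a $\cB$-indexed family of members of $\nu_X$, take $\sigma$ containing it. Then $Y\cap X$ belongs to each member, hence to the intersection, which is therefore in $\nu_X$. Given $F\in N$ with $\emptyset\neq F(y)\subseteq y$ for almost all $y$, take $\sigma$ containing $F$, and take $x\in F(Y\cap X)$. The set $\{y:x\in F(y)\}$ is in $Y$ and contains $Y\cap X$, so it is in $\nu_X$.
\end{proof}

In this sense $\lambda^+$ is supercompact in $N$. From here on we can treat the countable hulls and the hulls of size $\lambda$ together.

\begin{defin}
 Let $z\in N$ be a set of ordinals. A set is \emph{$z$-definable} if it is $\OD$ from $z$ and an element of $\cB$. For $\zeta<\xi$, let $\bV_z(\zeta)$ be the family of the nonempty $z$-definable subsets of $\pre{\omega}{\zeta}$, ordered by inclusion, and let $\bV_z=\bV_z(\lambda)$.

 Let $\sigma$ be suitable with $z,\zeta\in\sigma$, and let $Y$ be $\sigma\cap K$ or $\sigma[\cB]$. A filter $g$ on $\bV_z(\zeta)\cap Y$ is \emph{$Y$-generic} if it meets every $z$-definable dense subset of $\bV_z(\zeta)$ that belongs to $Y$. In this case $y_g$ is the sequence such that $\{y:y(n)=y_g(n)\}\in g$ for all $n$.
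\end{defin}

If $D\subseteq\bV_z(\zeta)$ is $z$-definable and dense, then $\bigcup D=\pre{\omega}{\zeta}$, since otherwise the complement of $\bigcup D$ would be a condition with no extension in $D$. By elementarity, it follows that for $y\in Y\cap\pre{\omega}{\zeta}$ the filter $g_y=\{q\in\bV_z(\zeta)\cap Y:y\in q\}$ is $Y$-generic. Clearly $y_{g_y}=y$.

\begin{lem}\label{lem:trace}
 Let $\sigma$, $z$ and $Y$ be as above, and let $X\in\sigma\cap N$ be $\OD$ from $z$. Suppose that $E\subseteq Y\cap X$ is $\OD$ from $z$, $Y\cap X$ and some $b\in Y\cap\cB$. Then $E=E^*\cap Y$ for some $z$-definable $E^*\subseteq X$ with $E^*\in Y$.
\end{lem}
\begin{proof}
 Let $X'$ consist of the elements of $X$ and the $z$-definable subsets of $X$. Let $U$ be $\mu_{X'}\cap N$ or $\nu_{X'}$, according to the form of $Y$. For $y\subseteq X'$ in $N$, let $E(y)$ be the least subset of $y\cap X$ that is $\OD$ from $z$, $y\cap X$ and $b$, and is not of the form $E^*\cap y$ with $E^*\in y$ a $z$-definable subset of $X$. Let $E(y)=\emptyset$ if there is no such set. For $x\in X$ let $C_x=\{y:x\in E(y)\}$, and let
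 \[
  E^*=\{x\in X:C_x\in U\}.
 \]
 The set $E^*$ is $z$-definable. It is definable from elements of $Y\prec K$, so $E^*\in Y$. If $x\in Y\cap X$, then $C_x\in Y$. So by \eqref{eq:mu} or Theorem \ref{thm:measure}, $x\in E^*$ iff $x\in E(Y\cap X')$. Hence $E(Y\cap X')=E^*\cap Y$, which means that there is no counterexample.
\end{proof}

\begin{lem}\label{lem:correct}
 Let $\sigma$, $z$, $\zeta$ and $Y$ be as above. Let $g$ be $Y$-generic, possibly in a generic extension of $V$, and suppose that $y_g\in N$. If $B\in g$ has a $z$-definable code, then $y_g\in B$.
\end{lem}
\begin{proof}
 Choose $\eta\in\sigma$ and a surjection $c\mapsto q_c$ from $C=\eta\times\cB$ onto $\bV_z(\zeta)$ that is in $\sigma$ and is $\OD$ from $z$. Preorder $C$ by inclusion of the sets $q_c$. Let $M$ be the class of the sets that in $N$ are hereditarily $\OD$ from $z$, $Y\cap C$ and an element of $Y\cap\cB$. It is a model of $\ZF$. It contains the preorder $Y\cap C$ and the natural name $\dot y$ for $y_g$. By elementarity, $Y$ contains a code $S$ for $B$ that is $\OD$ from $z$ and an element of $Y\cap\cB$, so $S\in M$. Let $\gamma$ and $\psi$ go with $S$.

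 Every $Y$-generic filter induces a filter on $Y\cap C$ that is generic over $M$. Indeed, by Lemma \ref{lem:trace} each dense subset of $Y\cap C$ in $M$ is $D^*\cap Y$ for a $z$-definable $D^*\in Y$, and $D^*$ is dense in $C$ because $Y\prec K$.

 Suppose that $y_g\notin B$. Then some $c\in Y\cap C$ with $q_c\subseteq B$ forces over $M$ that $L_\gamma[S,\dot y]\vDash\neg\psi(S,\dot y)$. Pick $y\in q_c\cap Y$. The filter $g_y$ is $Y$-generic and contains $q_c$, so $y\notin B$. This contradicts $q_c\subseteq B$.
\end{proof}

\begin{cor}\label{cor:correct}
 Let $\sigma$ be suitable with $z\in\sigma$, and let $g\in V$ be a $(\sigma\cap K)$-generic filter on $\bV_z\cap\sigma$. Then $y_g\in\bigcap g$.
\end{cor}
\begin{proof}
 Let $B\in g$. By Corollary \ref{cor:codes}(2) and elementarity, $B$ is the projection of a set $B^+\in\sigma$ of pairs that has a $z$-definable code. Let $D_0,D_1,\dots$ list the $z$-definable dense sets in $\sigma$ of the algebra of nonempty $z$-definable sets of pairs. We choose $B^+=r_0\supseteq r_1\supseteq\dots$ in $\sigma$, with projections in $g$ and with $r_{k+1}\in D_k$. This is possible because the projections of the members of $D_k$ below $r_k$ form a $z$-definable set in $\sigma$ that is dense below the projection of $r_k$. The $r_k$ generate a generic filter, whose point has the form $(y_g,s)$. By Lemma \ref{lem:correct}, $(y_g,s)\in B^+$, and so $y_g\in B$.
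\end{proof}

\section{The main construction}

Let $\bP=\bP_\epsilon$. Let $G$ be $\bP$-generic over $V$, and extend it to a filter $G^*$ that is $\bP^*$-generic over $N$. We are going to prove a first-order statement about $N[G]$, so by the forcing theorem there is no loss in taking $G$ generic over $V$. Note that $\bP$ is countably closed in $V$ too. Fact \ref{fact:forcing} has two consequences.
\begin{itemize}
 \item Every subset of $\lambda$ in $N[G^*]$ is in $N[G]$. Indeed, its bounded parts are in $N[G]$, and so is any $\omega$-sequence of names for them.
 \item Every subset of $N$ of size less than $\lambda$ in $N[G^*]$ is included in the range of a function in $N$ with domain $\cB$. Indeed, it is enumerated by a function with a $\bP_\alpha$-name for some $\alpha<\epsilon$, and the possible values of this name are indexed by a bounded subset of $\lambda$ and by $\bP_\alpha$.
\end{itemize}
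Sizes of sets are computed in $N[G^*]$. Witnesses to the $\lambda$-PSP are coded by subsets of $\lambda$, so the property is absolute between $N[G^*]$ and its inner models with the same $\pw(\lambda)$.

Fix $\langle\epsilon_n:n<\omega\rangle$ increasing and cofinal in $\epsilon$. As the iteration has full support and its iterands are separative, a condition that forces $p\rest\epsilon_n\in\dot G$ for all $n$ extends $p$. Thus
\begin{equation}\label{eq:limit}
 p\in G\iff\forall n\ (p\rest\epsilon_n\in G).
\end{equation}
Fix in $N$ a sequence of surjections $c_n:\cB\to\bP_{\epsilon_n}$. View each $y\in\pre{\omega}{\lambda}$ as a sequence of columns $y_{(n)}\in\pre{\omega}{\lambda}$. We say that $y$ \emph{represents} $(p,x)\in\bP\times\pre{\omega}{\lambda}$ if $y_{(0)}=x$ and, for all $n$, $y_{(n+1)}\in\cB$ and $c_n(y_{(n+1)})=p\rest\epsilon_n$. We then call $y$ a \emph{representative}, and write $p=p_y$ and $x=x_y$. Every pair has a representative.

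Let $\dot A\in N$ be a $\bP$-name for a subset $A$ of $\pre{\omega}{\lambda}$. Fix $t\in I$ from which $\dot A$, $\bP$, $\langle\lambda_n\rangle$, $\langle\epsilon_n\rangle$ and $\langle c_n\rangle$ are definable, and regard it as a set of ordinals. From now on suitable structures contain $t$.

Say that $\sigma$ is \emph{$G$-suitable} if it is suitable and $G\cap\sigma$ meets every dense subset of $\bP$ in $\sigma$. Suppose that this holds, and that $N[G]\vDash\exists x\in X\,\psi(x)$, where $X\in\sigma\cap N$ and the parameters of $\psi$ have names in $\sigma$. Then there is a witness $x$ in $\sigma$. For $Y=\sigma[\cB]$, a condition is a \emph{$Y$-master} if it forces that $\dot G\cap Y$ meets every dense subset of $\bP$ in $Y$. This is a notion in $N$, and extensions of $Y$-masters are $Y$-masters.

\begin{lem}\label{lem:master}
 Every element of $N$ belongs to a $G$-suitable $\sigma$. If $\sigma$ is $G$-suitable and $Y=\sigma[\cB]$, then $G$ contains a $Y$-master.
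\end{lem}
\begin{proof}
 Given $a\in N$ and $p\in\bP$, take a suitable $\sigma$ containing both, and a descending sequence in $\sigma$ below $p$ that meets all the dense sets in $\sigma$. A lower bound forces $\sigma$ to be $G$-suitable. The first part follows by density.

 Let $D\in Y$ be dense. Then $D=f(b)$ with $b\in\pre{\omega}{\lambda_n}$, where $f\in\sigma\cap N$ and all the values of $f$ are dense. In $N[G^*]$ choose an element of $G\cap f(b')$ for each $b'\in\pre{\omega}{\lambda_n}$. Fewer than $\lambda$ conditions are chosen. So there is an $h:\cB\to\bP$ in $N$ such that $G\cap f(b')\cap\ran h\neq\emptyset$ for all such $b'$. We can take $h\in\sigma$, and then $\ran h\subseteq Y$. So $G\cap Y$ meets every dense set in $Y$, and some condition in $G$ forces this.
\end{proof}

The next proposition carries Lemma \ref{lem:trace} through the forcing. We take names for subsets of $\pre{<\omega}{\lambda}$ to be subsets of $\pre{<\omega}{\lambda}\times\bP$.

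\begin{prop}\label{prop:lift}
 Let $\sigma$ be $G$-suitable, $Y=\sigma[\cB]$ and $\eta\in\sigma\cap\xi$. Let $z$ be a set of ordinals that canonically codes $(t,Y\cap\eta)$. If $T\subseteq\pre{<\omega}{\lambda}$ has a $z$-definable name, then it has a $t$-definable name that belongs to $Y$.
\end{prop}
\begin{proof}
 We apply Lemma \ref{lem:trace} with the parameter $t$ and with
 \[
  X=\eta\cup\bP\cup\pw(\bP)^N\cup(\pre{<\omega}{\lambda}\times\bP).
 \]
 Both $z$ and the set of $Y$-masters are $\OD$ from $t$ and $Y\cap X$. Recall that $\cB\subseteq Y$.

 Let $F\subseteq\bP$ and $p\in\bP\cap Y$. We say that $p$ \emph{avoids} $F$ if no $Y$-master in $F$ is compatible with $p$. We say that $F$ is \emph{large at} $p$ if no $p'\leq p$ in $Y$ avoids $F$. Suppose that $F$ is $z$-definable and that the conditions avoiding $F$ are dense below $p$ in $\bP\cap Y$. By Lemma \ref{lem:trace} and elementarity, these conditions are the elements in $Y$ of a set $D^*\in Y$ that is dense below $p$. Hence
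 \begin{equation}\label{eq:avoid}
  \text{no $Y$-master in $F$ is compatible with $p$.}
 \end{equation}
 Indeed, a common extension of $p$ and such a master would be a $Y$-master, and so would be compatible with an element of $D^*\cap Y$.

 \begin{claim}
  Let $E,E'\subseteq\bP$ be $z$-definable, with every member of $E$ incompatible with every member of $E'$. Then $E$ and $E'$ are not large at the same $p_0\in\bP\cap Y$.
 \end{claim}

 Suppose that they are. For a set $q\in\bV_z$ of representatives, let $F_q=\{p_y:y\in q\}$. We first check the following: if $F_q$ is large at $p$ and $D\subseteq\bV_z$ is $z$-definable, open and dense, then there are $q'\subseteq q$ in $D$ and $p'\leq p$ in $Y$ such that $F_{q'}$ is large at $p'$. Take $y\in q$ such that $p_y$ is a $Y$-master compatible with $p$. Since $\bigcup D=\pre{\omega}{\lambda}$, there is a $q'\in D$ with $y\in q'\subseteq q$. Then \eqref{eq:avoid} fails for $F_{q'}$, so $F_{q'}$ is large at some $p'\leq p$ in $Y$.

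 Let $\sigma'$ be suitable and contain $z$, $Y\cap X$, $E$, $E'$ and $p_0$. Let $q_0$ and $q_0'$ be the sets of the representatives $y$ with $p_y\in E$ and with $p_y\in E'$, respectively. Applying the previous step alternately, we build in $\sigma'$ descending sequences $p_k\in\bP\cap Y$ and $q_k,q'_k\in\bV_z$. We arrange that $F_{q_k}$ and $F_{q_k'}$ are large at $p_k$, and that both the $q_k$ and the $q'_k$ generate $(\sigma'\cap K)$-generic filters. By Corollary \ref{cor:correct} there are $y\in\bigcap_kq_k$ and $y'\in\bigcap_kq'_k$. In particular $p_y\in E$ and $p_{y'}\in E'$.

 Fix $n$. Elements of $\cB$ are allowed as parameters, so by genericity there is a $k$ such that all the members of $q_k$ have the same $(n+1)$-st column. Then all the members of $F_{q_k}$ extend $p_y\rest\epsilon_n$, and this condition is in $Y$. As $F_{q_k}$ is large at $p_k$, every extension of $p_k$ in $Y$ is compatible with $p_y\rest\epsilon_n$. By elementarity the same is true of every extension of $p_k$, so $p_k$ forces $p_y\rest\epsilon_n\in\dot G$. By \eqref{eq:limit}, a lower bound of the $p_k$ forces $p_y\in\dot G$. In the same way it forces $p_{y'}\in\dot G$. But $p_y$ and $p_{y'}$ are incompatible. This proves the claim.

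 Let $\dot T$ be a $z$-definable name for $T$. For $s\in\pre{<\omega}{\lambda}$, let $E_s$ and $E_s'$ be the sets of the conditions that force $s\in\dot T$ and $s\notin\dot T$, respectively. By the claim, the conditions that avoid one of $E_s$, $E'_s$ are dense in $\bP\cap Y$. By Lemma \ref{lem:trace} they are the elements in $Y$ of a dense set in $Y$, so by Lemma \ref{lem:master} $G\cap Y$ contains one of them. On the other hand $G$ contains a $Y$-master that decides ``$s\in\dot T$'', and no member of $G$ avoids the set to which this master belongs. It follows that
 \[
  s\in T\iff\exists p\in G\cap Y\ (p\text{ avoids }E'_s).
 \]
 By Lemma \ref{lem:trace} there is a $t$-definable $\dot T^*\in Y$ such that $\dot T^*\cap Y=\{(s,p)\in Y:p\text{ avoids }E'_s\}$. Since $G\cap Y$ meets all the dense sets in $Y$, if $(s,p)\in\dot T^*$ for some $p\in G$, then this holds for some $p\in G\cap Y$. So $\dot T^*$ is a name for $T$.
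\end{proof}

Let $\mathcal T$ be the set of the thin trees in $N[G]$ that have a $t$-definable name, and let
\[
 Z=\textstyle\bigcup\{[T]:T\in\mathcal T\}.
\]
The set $Z$ has a name that is $\OD$ from $t$. Fix any $G$-suitable $\sigma$. By Proposition \ref{prop:lift}, every tree in $\mathcal T$ has a name in $\sigma[\cB]\cap\pw(\pre{<\omega}{\lambda}\times\bP)$. So $|\mathcal T|\leq\lambda$, and therefore $|Z|\leq\lambda$. The set $Z$ plays the part of the ground model reals in Solovay's proof.

\begin{teo}\label{thm:dichotomy}
 If $A\not\subseteq Z$, then $\prod_n\lambda_n$ embeds into $A$ with closed range.
\end{teo}
\begin{proof}
 Let $B$ be the set of the representatives $y$ such that $p_y\Vdash x_y\in\dot A$. It is $\OD$ from $t$, so by Corollary \ref{cor:codes}(1) it has a $t$-definable code. Pick $y_0\in B$ with $p_{y_0}\in G$ and $x_{y_0}\notin Z$. Let $\sigma$ be $G$-suitable with $y_0\in\sigma$, and let $Y=\sigma[\cB]$. In $N[G^*]$ define
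 \[
  A^*=\{x_{y_g}:g\subseteq\bV_t\cap Y\text{ is a $Y$-generic filter},\ B\in g,\ p_{y_g}\in G\}.
 \]
 By Lemma \ref{lem:correct}, $y_g\in B$ whenever $g$ is $Y$-generic and contains $B$. So the definition makes sense, and $A^*\subseteq A$.

 Such a filter $g$ contains, for each $n$, a set on which the $(n+1)$-st column is constant. So, by \eqref{eq:limit}, the requirement $p_{y_g}\in G$ says that for each $n$ the filter $g$ contains a set on which $c_n(y_{(n+1)})$ has a constant value in $G$. The set $\bV_t\cap Y$ and the family of the dense sets in $Y$ both have size at most $\lambda$. Therefore Lemma \ref{lem:analytic} applies, and $A^*$ has the $\lambda$-PSP. It remains to show that $|A^*|>\lambda$. Suppose not, and let $\langle T_n:n<\omega\rangle\in N[G]$ be thin trees with $A^*\subseteq\bigcup_n[T_n]$.

 Choose $\eta\in\sigma$ and a surjection in $\sigma$, $\OD$ from $t$, from $\eta\times\cB$ onto the set of the elements and the $t$-definable subsets of $\bV_t$. Let $z$ code $(t,Y\cap\eta)$. The members of this set that are in $Y$ are exactly the images of $(Y\cap\eta)\times\cB$. So
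 \[
  q_0=\{y_g:g\in N\text{ is a $Y$-generic filter on }\bV_t\cap Y,\ B\in g\}
 \]
 is $\OD$ from $z$. It contains $y_0$, as witnessed by $g_{y_0}$. For $q\in\bV_z$ with $q\subseteq q_0$, let
 \[
  q^G=\{x_y:y\in q,\ p_y\in G\}\setminus Z.
 \]
 Then $q_0^G\neq\emptyset$. Moreover, \emph{if $q^G\neq\emptyset$, then the tree of $q^G$ is not thin}. For this tree has a $z$-definable name. If it were thin, it would be in $\mathcal T$ by Proposition \ref{prop:lift}, and we would have $q^G\subseteq Z$.

 Let $\sigma'$ be $G$-suitable and contain $z$, $q_0$ and a name for $\langle T_n:n<\omega\rangle$. Let $D_0,D_1,\dots$ list the $z$-definable open dense subsets of $\bV_z$ in $\sigma'$. We choose $q_0\supseteq q_1\supseteq\dots$ in $\bV_z\cap\sigma'$ such that, for each $n$:
 \begin{itemize}
  \item $q_{n+1}\in D_n$ and $q_{n+1}^G\neq\emptyset$;
  \item $x_y\notin[T_n]$ for all $y\in q_{n+1}$;
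  \item $p_y\rest\epsilon_n\in G$ for all $y\in q_{n+1}$.
 \end{itemize}
 Given $q_n$, the tree of $q_n^G$ is not included in $T_n$. So there are $y\in q_n$ and $m<\omega$ with $p_y\in G$, $x_y\notin Z$ and $x_y\rest m\notin T_n$. Take $r\in D_n$ with $y\in r$. The set
 \[
  \{y'\in q_n\cap r:x_{y'}\rest m=x_y\rest m\text{ and }y'_{(n+1)}=y_{(n+1)}\}
 \]
 is in $\bV_z$ and has the three properties. As $\sigma'$ is $G$-suitable, some set with these properties is in $\sigma'$, and we take it as $q_{n+1}$.

 The sequence $\langle q_n:n<\omega\rangle$ is in $V$, since $\bP$ is countably closed, and it generates a $(\sigma'\cap K)$-generic filter. By Corollary \ref{cor:correct} there is a $y\in\bigcap_nq_n$. By \eqref{eq:limit}, $p_y\in G$. Since $y\in q_0$, it follows that $x_y\in A^*$. But $x_y\notin[T_n]$ for every $n$, a contradiction.
\end{proof}

\begin{teo}\label{thm:main}
 Assume \eqref{eq:hyp}, let $N$ be a minimal Nairian model, and let $G^*$ be $\bP^*$-generic over $N$. Then $N[G^*]$ satisfies $\ZFC+\GCH$ and the following statement: for every singular cardinal $\lambda$ of countable cofinality, every subset of $\pre{\omega}{\lambda}$ in $L(\pw(\lambda))$ has the $\lambda$-PSP.
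\end{teo}
\begin{proof}
 By Fact \ref{fact:forcing}, such a $\lambda$ is $\kappa_\epsilon$ for a limit $\epsilon$ of countable cofinality. Let $G=G^*\rest\epsilon$. By Theorem \ref{thm:dichotomy} and $|Z|\leq\lambda$, it is forced that every subset of $\pre{\omega}{\lambda}$ in $N[G]$ has the $\lambda$-PSP. Finally, $N[G]$ contains all the subsets of $\lambda$ in $N[G^*]$, and so it includes $L(\pw(\lambda))^{N[G^*]}$.
\end{proof}

\begin{cor}\label{cor:con}
 If \eqref{eq:hyp} is consistent with the existence of a minimal Nairian model, then so is the theory
 \begin{center}
  $\ZFC+\GCH+{}$``for every singular $\lambda$ of countable cofinality,\\ all the subsets of $\pre{\omega}{\lambda}$ in $L(\pw(\lambda))$ have the $\lambda$-PSP''.
 \end{center}
 Hence, by Sargsyan's bound (see \cite{BLS2,GS}), this theory is consistent relative to a Woodin limit of Woodin cardinals.
\end{cor}

In a model of $\ZFC$, $L(\pw(\lambda))$ satisfies $\DC_\lambda$ (see e.g.\ \cite{PT}). We therefore recover the conclusion of \cite{Dimonte} at each of these cardinals, starting with $\aleph_\omega$.

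\begin{cor}
 In $N[G^*]$, let $\lambda$ be singular of countable cofinality. Then $L(\pw(\lambda))$ satisfies $\ZF+\DC_\lambda+{}$``every subset of every $\lambda$-Polish space has the $\lambda$-PSP''.
\end{cor}
\begin{proof}
 We argue as in \cite{Dimonte}. A $\lambda$-Polish space is the image of a closed subset of $\pre{\omega}{\lambda}$ under a continuous bijection $f$. Given a subset $A$ of the space, apply Theorem \ref{thm:main} to $f^{-1}[A]$. Either $|A|\leq\lambda$, or there is a continuous injection of $\prod_n\lambda_n$ into $A$. The latter is enough for the $\lambda$-PSP \cite{DMR}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BLS1} D.~Blue, P.~B.~Larson and G.~Sargsyan, \emph{Nairian models}, arXiv:2501.18958.

\bibitem{BLS2} D.~Blue, P.~B.~Larson and G.~Sargsyan, \emph{The failure of square at all uncountable cardinals is weaker than a Woodin limit of Woodin cardinals}, arXiv:2602.13077.

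\bibitem{CK} A.~E.~Caicedo and R.~Ketchersid, \emph{A trichotomy theorem in natural models of $\AD^+$}, in: Set theory and its applications, Contemp. Math. 533, 2011.

\bibitem{Cramer} S.~Cramer, \emph{Inverse limit reflection and the structure of $L(V_{\lambda+1})$}, J. Math. Log. 15 (2015).

\bibitem{Dimonte} V.~Dimonte, \emph{A Solovay-like model for singular generalized descriptive set theory}, arXiv preprint, June 2022.

\bibitem{DMR} V.~Dimonte and L.~Motto Ros, \emph{Generalized descriptive set theory at singular cardinals of countable cofinality}, preprint.

\bibitem{DPT} V.~Dimonte, A.~Poveda and S.~Thei, \emph{The Baire and perfect set properties at singular cardinals}, arXiv:2408.05973.

\bibitem{GMS} T.~Gappo, S.~M\"uller and G.~Sargsyan, \emph{Chang models over derived models with supercompact measures}, arXiv:2307.08607.

\bibitem{GS} G.~Goldberg and G.~Sargsyan, \emph{Measures in Nairian models, I}, arXiv:2610.19088.

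\bibitem{Grigorieff} S.~Grigorieff, \emph{Intermediate submodels and generic extensions in set theory}, Ann. of Math. 101 (1975).

\bibitem{IT} D.~Ikegami and N.~Trang, \emph{On supercompactness of $\omega_1$}, in: Advances in mathematical logic, Springer, 2021.

\bibitem{MS} R.~Mohammadpour and G.~Sargsyan, \emph{Dense ideals in forcing extensions of Nairian models}, arXiv:2611.28226.

\bibitem{Neeman} I.~Neeman, \emph{Inner models and ultrafilters in $L(\bR)$}, Bull. Symbolic Logic 13 (2007).

\bibitem{PT} A.~Poveda and S.~Thei, \emph{Combinatorics in higher Solovay models}, arXiv:2509.18991.

\bibitem{Shelah} S.~Shelah, \emph{Set theory without choice: not everything on cofinality is possible}, Arch. Math. Logic 36 (1997).

\bibitem{SS} B.~Siskind and J.~R.~Steel, \emph{Full normalization for mouse pairs}, preprint.

\bibitem{Solovay1970} R.~M.~Solovay, \emph{A model of set-theory in which every set of reals is Lebesgue measurable}, Ann. of Math. 92 (1970).

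\bibitem{Solovay1978} R.~M.~Solovay, \emph{The independence of $\DC$ from $\AD$}, in: Cabal Seminar 76--77, Lecture Notes in Math. 689, 1978.

\bibitem{Outline} J.~R.~Steel, \emph{An outline of inner model theory}, in: Handbook of set theory, Springer, 2010.

\bibitem{Steel} J.~R.~Steel, \emph{A comparison process for mouse pairs}, Lecture Notes in Logic 51, Cambridge University Press.

\bibitem{ST} C.~Straffelini and S.~Thei, \emph{Higher Solovay models}, arXiv:2507.19129.

\end{thebibliography}

\end{document}
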